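\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=26mm,vmargin={30mm,35mm}]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{d}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\PL}[2]{\mathcal{P}_{#1}\Lambda^{#2}}
\newcommand{\PLt}[2]{\mathcal{P}^-_{#1}\Lambda^{#2}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uX}{\underline{X}_h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dom}{\operatorname{dom}}
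\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Guaranteed and convergent bounds for Poincar\'e constants and Maxwell
eigenvalues from Hybrid High-Order differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Hybrid High-Order discretisation of differential forms gives
guaranteed lower bounds for all positive eigenvalues of $\D^*\D$, and hence
guaranteed upper bounds for the best Poincar\'e constants of the de Rham complex.
The result covers every form degree and every dimension, Lipschitz polytopal
domains of any topology, and every simplicial mesh.
The bounds come from a single discrete eigenvalue problem whose stabilisation
weights are given by explicit local formulas.
On regular mesh families they converge at the rate of conforming finite elements
of any prescribed order.

The analysis rests on a polynomial gauge.
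Every form can be modified by a closed form so that its distance to piecewise
polynomials is bounded, with explicit local constants, by the corresponding
distance for its exterior derivative.
For the three-dimensional Maxwell operator this estimate holds cell by cell, and
the weight of a tetrahedron depends only on its diameter and its smallest height.
\medskip\\
\textbf{Key words.} Hybrid High-Order methods, differential forms, Poincar\'e
inequalities, Weber inequalities, Maxwell eigenvalues, guaranteed lower bounds.
\medskip\\
\textbf{MSC2020.} 65N25, 65N30, 65N15, 58A10, 35Q61.
\end{abstract}

\section{Introduction}

This work uses hybrid differential forms to determine the best constants in the
Poincar\'e inequalities of the de Rham complex.
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polytopal domain,
let $k\in\{0,\ldots,n-1\}$, and let $\Zc$ be the kernel of the exterior
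derivative in $H\Lambda^k(\Omega)$.
We denote by $0<\lambda_1\le\lambda_2\le\cdots$ the positive eigenvalues,
repeated according to multiplicity, of
\begin{equation}\label{eq:evp}
  (\D u,\D w)=\lambda\,(u,w)\qquad\forall w\in H\Lambda^k(\Omega).
\end{equation}
The number $C_\Omega\coloneqq\lambda_1^{-1/2}$ is the best constant in
\begin{equation}\label{eq:poincare}
  \inf_{z\in\Zc}\|u-z\|\le C_\Omega\|\D u\|\qquad\forall u\in H\Lambda^k(\Omega).
\end{equation}
For $n=3$ and $k=1$, \eqref{eq:poincare} is the Weber inequality and the
$\lambda_j$ are the Maxwell eigenvalues of the cavity $\Omega$.

\paragraph*{Background and motivation.}

Pitassi \cite{Pitassi} introduced Hybrid High-Order (HHO) spaces of differential
forms and proved a uniform discrete version of \eqref{eq:poincare} for all $k$ and $n$.
There the discrete constant is bounded by a cochain Poincar\'e constant times
local factors that are not tracked.
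As in most of the theory reviewed in \cite{EGPV}, stability passes from the
continuous problem to the discrete one.
Certified computation needs the opposite direction.
An upper bound for $C_\Omega$ enters guaranteed error estimates, and lower bounds
for the $\lambda_j$ are needed to certify that an interval contains no resonance.

For $k=0$ the problem is well understood.
Guaranteed lower bounds follow from conforming or Crouzeix--Raviart elements
after an explicit correction \cite{LiuOishi,CarstensenGedicke,Liu}.
Hybrid methods with a sufficiently weak stabilisation give such bounds directly
and to high order \cite{CZZ,CEP,CGT,Tran}.
These arguments use the Poincar\'e inequality on each mesh cell.

For the curl operator, no cellwise inequality bounds the distance of a field to
polynomials by its curl, since the kernel is infinite-dimensional.
The closest result is due to Gallistl and Olkhovskiy \cite{GO}, in dimensions two and three.
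They correct the N\'ed\'elec eigenvalues by a computed bound for the worst-case
Galerkin error, obtained from an auxiliary global eigenvalue problem and from
stability constants of a commuting projection.
The correction is governed by the least regular solutions in $\Omega$ and is at
best of second order in the mesh size.
Enclosure methods such as \cite{BBB} can be more accurate, but they need prior
information on the spectrum to decide which eigenvalue has been enclosed.
Chaumont-Frelet, Licht and Vohral\'ik \cite{CLV} give computable upper bounds for
$C_\Omega$ in all form degrees, for convex domains and shellable triangulations;
these bounds are not designed to converge to $C_\Omega$.
To our knowledge, no method has given guaranteed lower bounds for the
three-dimensional Maxwell spectrum directly, to high order, and from local
constants alone.

\paragraph*{A hybrid eigenvalue problem.}

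Let $\Th$ be a simplicial mesh of $\Omega$, for instance the auxiliary submesh of
a polyhedral mesh.
Fix degrees $\ell\ge0$ and $m\ge\ell+1$, set $M\coloneqq m+n$, and choose a weight
$\kappa_T>0$ for every cell.
A hybrid unknown $\uv$ consists of polynomial $k$-forms of degree $M$ on cells and faces.
We write $v_h$ for its cell part, $D_h\uv$ for its reconstructed exterior
derivative, and $\Pi_r$ for the cellwise $L^2$ projector onto polynomials of degree $r$.
The discrete energy is
\begin{equation}\label{eq:energy}
  a_h(\uv,\uv)\coloneqq\|\Pi_\ell D_h\uv\|^2
  +\frac12\|(I-\Pi_\ell)D_h\uv\|^2
  +\frac12\sum_{T\in\Th}\kappa_T^{-2}\|(I-\Pi_m)v_h\|_T^2 .
\end{equation}
We denote by $\lambda_{h,1}\le\lambda_{h,2}\le\cdots$ its positive eigenvalues
relative to $\|v_h\|^2$; Section~\ref{sec:hho} gives the precise definitions.
We use one of two parameter choices.
\begin{itemize}
\item[(A)] For any $n$ and $k$, take $m=\ell+k+2$ and define $\kappa_T$ by the
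explicit formula \eqref{eq:kappa}, which involves only the mesh near $T$.
\item[(B)] For $n=3$ and $k=1$, take $m=\ell+2$ and
\[
  \kappa_T=\frac56\,h_T+\frac7{10}\,\frac{h_T^2}{\rho_T},
\]
where $h_T$ is the diameter and $\rho_T$ the smallest height of the tetrahedron $T$.
\end{itemize}
In both cases we set $\kappa_h\coloneqq\max_T\kappa_T$.

\paragraph*{Guaranteed lower bounds and their convergence.}

The first main result makes no assumption on the size or the shape of the cells.

\begin{theorem}[Guaranteed lower bounds]\label{thm:glb}
Let $\Th$ be any simplicial mesh of $\Omega$, let $\ell\ge0$, and choose the
parameters as in {\rm(A)} or {\rm(B)}. Then
\begin{equation}\label{eq:glb}
  \lambda_j\ge\min\Bigl\{\lambda_{h,j},\frac1{2\kappa_h^2}\Bigr\}\qquad\forall j\ge1.
\end{equation}
In particular, $C_\Omega\le\max\{\lambda_{h,1}^{-1/2},\sqrt2\,\kappa_h\}$.
\end{theorem}

Thus every discrete eigenvalue below the explicit threshold $1/(2\kappa_h^2)$ is
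a lower bound for the exact eigenvalue with the same index.
The second result shows that these bounds are asymptotically exact.

\begin{theorem}[Convergence of the bounds]\label{thm:conv}
Consider a shape-regular mesh family with $h\to0$, a fixed $\ell\ge0$, and
parameters as in {\rm(A)} or {\rm(B)}.
Then $\kappa_T\lesssim h_T$.
Moreover, let $j\ge1$ and let $E_j$ be the eigenspace of $\lambda_j$.
There are $h_0>0$ and $C$, independent of the mesh in the family, such that for $h\le h_0$
\begin{equation}\label{eq:conv}
  0\le\lambda_j-\lambda_{h,j}\le C\max_{u\in E_j,\ \|u\|=1}
  \bigl(\|u-\Pi_\ell u\|^2+\|\D u-\Pi_\ell\D u\|^2\bigr).
\end{equation}
\end{theorem}

If $u$ and $\D u$ are cellwise in $H^s$, with bounded broken norms and
$0<s\le\ell+1$, the error is $O(h^{2s})$.
This is the rate of conforming trimmed elements of degree $\ell+1$.
Only the eigenspace $E_j$ enters \eqref{eq:conv}, and quasi-uniformity is not
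required, so the estimate benefits from local refinement.
Proposition~\ref{prop:upper} supplies upper bounds of the same accuracy.

\paragraph*{Structural difficulty and proof strategy.}

As in the scalar case \cite{CZZ,CEP,CGT,Tran}, we pay for the stabilisation with
the part of $\|\D u\|^2$ that the projection $\Pi_\ell$ discards.
This requires a bound for the distance of $u$ to piecewise polynomials in terms of
$\|(I-\Pi_\ell)\D u\|$.
For $k\ge1$ such a bound is false, as closed forms show.
Our main analytical result is that it becomes true after a change of gauge.

\begin{theorem}[Polynomial gauge]\label{thm:gauge}
Under the assumptions of Theorem~\ref{thm:glb}, there is a linear map
$G:H\Lambda^k(\Omega)\to H\Lambda^k(\Omega)$ such that $\D Gu=\D u$ and
\begin{equation}\label{eq:gauge}
  \sum_{T\in\Th}\kappa_T^{-2}\|(I-\Pi_m)Gu\|_T^2\le\|(I-\Pi_\ell)\D u\|^2
  \qquad\forall u\in H\Lambda^k(\Omega).
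\end{equation}
In case {\rm(B)}, $\|(I-\Pi_m)Gu\|_T\le\kappa_T\|(I-\Pi_\ell)\D u\|_T$ holds on every cell.
\end{theorem}

We glue local potentials with Whitney forms, following the \v Cech--de Rham
argument of Weil \cite{Weil}; in case (B) the result is a variant of Dupont's
simplicial homotopy \cite{Dupont}.
The gluing leaves one global problem, posed on cochains, as in \cite{Pitassi}.
Its solution is a Whitney form, which $I-\Pi_m$ annihilates.
This is why no global constant appears in \eqref{eq:gauge}.

\paragraph*{A hybrid-to-continuous transfer principle.}

The closed form $Gu-u$ is not estimated and may be large.
It is harmless because the kernel of \eqref{eq:energy} consists of conforming closed forms.
The distance of $Gu$ to this kernel is therefore at least the distance of $u$ to
$\Zc$, while its discrete energy is at most $\|\D u\|^2$.
Both inequalities go in the direction needed for a lower bound.

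Section~\ref{sec:setting} fixes the notation and collects the finite element tools.
Section~\ref{sec:hho} defines the hybrid problem and identifies its kernel.
Section~\ref{sec:gauge} constructs the gauge.
Section~\ref{sec:bounds} proves Theorems~\ref{thm:glb} and~\ref{thm:conv} and
discusses the Maxwell case, and Section~\ref{sec:conclusions} concludes.

\section{Setting}\label{sec:setting}

\subsection{Meshes and stars}

The boundary of $\Omega$ is locally the graph of a Lipschitz function.
The mesh $\Th$ is a conforming partition of $\overline\Omega$ into closed $n$-simplices.
We denote by $\Delta_i$ the set of its oriented $i$-simplices and by
$\Fh\coloneqq\Delta_{n-1}$ the set of faces.
The sign $\epsilon_{T,F}$ is the orientation of $F$ relative to $T$.
A cell $T$ has diameter $h_T$ and smallest height $\rho_T$, and $h\coloneqq\max_Th_T$.
The hat function of a vertex $a$ is $\varphi_a$.

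The notation $\lesssim$ hides constants that depend only on $\Omega$, on the
polynomial degrees, and on $\max_Th_T/\rho_T$.
It is never used in a constant that enters \eqref{eq:glb}.

The \emph{star} $U_\sigma$ of a simplex $\sigma$ is the interior of the union of
the cells containing $\sigma$.
We let $B_\sigma$ be a largest open ball that lies on the inner side of the
hyperplanes of all boundary faces of $U_\sigma$.
It is found by solving a small linear program.

\begin{lemma}[Geometry of stars]\label{lem:stars}
The ball $B_\sigma$ is non-empty, $U_\sigma$ is star-shaped with respect to each
of its points, and $|U_\sigma|\lesssim|B_\sigma|$.
\end{lemma}

\begin{proof}
Let $x_\sigma$ be the barycentre of $\sigma$ and set
$t\coloneqq\min_{T\supset\sigma}\rho_T/(2n+2)$.
A boundary face of $U_\sigma$ that does not contain $\sigma$ is opposite to a
vertex of $\sigma$, so $x_\sigma$ lies on its inner side at distance at least $2t$.
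The other boundary faces lie in $\partial\Omega$ and contain $x_\sigma$.
By the graph property, there is a unit vector $\nu$ whose product with each of
their inner unit normals is at least some $c_\Omega\in(0,1]$.
The ball with centre $x_\sigma+t\nu$ and radius $c_\Omega t$ is therefore admissible.
Finally, a ray issued from a point of $B_\sigma$ can cross the boundary faces of
$U_\sigma$ only outwards, which gives star-shapedness.
\end{proof}

\subsection{Differential forms and finite element spaces}

We follow the notation of \cite{AFW}.
The $L^2$ product and norm on a set $U$ are $(\cdot,\cdot)_U$ and $\|\cdot\|_U$,
and the index is omitted for $U=\Omega$.
The symbol $\D^*$ denotes the formal adjoint of $\D$, so that
\begin{equation}\label{eq:green}
  (\D v,\psi)_T=(v,\D^*\psi)_T+\sum_{F\subset\partial T}\epsilon_{T,F}
  \int_F\tr_Fv\wedge\tr_F\star\psi
\end{equation}
for smooth forms.
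The domain $\dom\D^*$ of the Hilbert adjoint consists of the forms $\psi$ such
that $\star\psi\in H\Lambda(\Omega)$ has zero trace on $\partial\Omega$.
By Picard's theorem \cite{Picard}, $H\Lambda^i(\Omega)\cap\dom\D^*$ embeds
compactly in $L^2\Lambda^i(\Omega)$.
Hence $\D$ has closed range and the positive spectrum of \eqref{eq:evp} is discrete.

The space $\PL ri(\Th)$ consists of broken polynomial $i$-forms of degree at most $r$.
The conforming full and trimmed spaces are $\PL ri_{\rm c}$ and $\PLt ri_{\rm c}$.
The Whitney form of $\sigma=[a_0,\ldots,a_i]$ is
\[
  \varphi_\sigma\coloneqq i!\sum_{l=0}^i(-1)^l\varphi_{a_l}\,
  \D\varphi_{a_0}\wedge\cdots\wedge\widehat{\D\varphi_{a_l}}\wedge\cdots\wedge\D\varphi_{a_i}.
\]
It is decomposable at each point, so $|\varphi_\sigma\wedge y|\le|\varphi_\sigma||y|$
for every form $y$.

We use the smoothed projections of \cite{AFW,CW}.
On shape-regular meshes they are uniformly bounded in $L^2$, commute with $\D$,
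and exist for all the standard finite element complexes, with or without zero
boundary traces.
They converge strongly to the identity as $h\to0$.
We write $\pi$ for the projections onto $\PLt{\ell+1}i_{\rm c}$.
We write $\pi^*$ for the Hodge conjugates of their zero-trace versions; these map
into $\PL{\ell+1}i(\Th)\cap\dom\D^*$ and commute with $\D^*$ on $\dom\D^*$.

The next lemma combines two standard devices, bubble functions and the averaging
of degrees of freedom \cite{EG}.

\begin{lemma}[Conforming approximation from a residual]\label{lem:average}
Let $r\ge1$ and $i\le n-1$, and let $V$ be $\PL ri_{\rm c}$ or $\PLt ri_{\rm c}$.
Let $p$ belong cellwise to the local space of $V$, and let $q\in\PL{r-1}{i+1}(\Th)$.
Assume that
\begin{equation}\label{eq:residual}
  |(q,\psi)-(p,\D^*\psi)|\le\sum_{T\in\Th}\tau_T\|\psi\|_T
\end{equation}
for every continuous $\psi\in\PL{r+n}{i+1}(\Th)$ that vanishes on $\partial\Omega$.
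Then there is $p_{\rm c}\in V$ with
\[
  h_T^{-1}\|p-p_{\rm c}\|_T+\|q-\D p_{\rm c}\|_T\lesssim\sum_{T'\cap T\ne\emptyset}\tau_{T'}
  \qquad\forall T\in\Th.
\]
If \eqref{eq:residual} holds without the boundary condition on $\psi$, then
$p_{\rm c}$ can be chosen with zero trace on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $[p]_F$ be the jump of the trace of $p$ across $F$, or the trace itself on a
boundary face, with the sign given by \eqref{eq:green}. Then
\[
  (q,\psi)-(p,\D^*\psi)=\sum_T(q-\D p,\psi)_T+\sum_F\int_F[p]_F\wedge\tr_F\star\psi .
\]
The test form $\psi=(q-\D p)\prod_{a\in T}\varphi_a$ gives $\|q-\D p\|_T\lesssim\tau_T$.
For an interior face $F$, take $\star\psi=\chi\prod_{a\in F}\varphi_a$, where
$\chi$ is the pull-back of $\star_F[p]_F$ under the orthogonal projection onto the
hyperplane of $F$.
Both test forms have degree at most $r+n$.
Since $\|\psi\|\lesssim h_F^{1/2}\|[p]_F\|_F$ for the second one, we obtain
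$h_F^{-1/2}\|[p]_F\|_F\lesssim\sum_{T\supset F}\tau_T$.
Under the stronger assumption this also holds on boundary faces.

Define $p_{\rm c}$ by averaging each degree of freedom of $p$ over the cells that
share it. In the zero-trace case, set the boundary degrees of freedom to zero.
Two cells of a star are joined by a chain of face-adjacent cells in that star.
Hence every modification is bounded by nearby jumps, and scaling gives the bound
for $p-p_{\rm c}$.
An inverse inequality gives the bound for $q-\D p_{\rm c}$.
\end{proof}

The following consequence is an equivalence of local and global best
approximations of the kind studied in \cite{Veeser,GHL}.

\begin{corollary}[Approximation by the projections]\label{cor:approx}
For $w\in H\Lambda^i(\Omega)$ and $\psi\in\dom\D^*$,
\begin{align*}
  \|w-\pi w\|&\lesssim\|(I-\Pi_\ell)w\|+h\|(I-\Pi_\ell)\D w\|,\\
  \|\psi-\pi^*\psi\|&\lesssim\|(I-\Pi_\ell)\psi\|+h\|(I-\Pi_\ell)\D^*\psi\|.
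\end{align*}
\end{corollary}

\begin{proof}
For $i=n$, the form $\Pi_\ell w$ is conforming and the first bound is immediate.
Otherwise, apply Lemma~\ref{lem:average} with $V=\PLt{\ell+1}i_{\rm c}$,
$p=\Pi_\ell w$ and $q=\Pi_\ell\D w$.
The residual vanishes when $(p,q)$ is replaced by $(w,\D w)$.
By an inverse inequality, \eqref{eq:residual} therefore holds with
$\tau_T\lesssim\|\D w-q\|_T+h_T^{-1}\|w-p\|_T$.
The first bound follows from $\|w-\pi w\|\lesssim\|w-p_{\rm c}\|$.
The second is the zero-trace version of the first, applied to $\star\psi$.
\end{proof}

\section{A Hybrid High-Order eigenvalue problem}\label{sec:hho}

\subsection{Hybrid space and reconstruction}

We use the hybrid space and the Stokes reconstruction of \cite{Pitassi}, with full
polynomial spaces of degree $M=m+n$:
\[
  X_h\coloneqq\PL Mk(\Th),\qquad
  \uX\coloneqq X_h\times\prod_{F\in\Fh}\PL Mk(F).
\]
For $\uv=(v_h,(v_F)_F)\in\uX$, the form $D_h\uv\in\PL M{k+1}(\Th)$ is defined by
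\begin{equation}\label{eq:reconstruction}
  (D_h\uv,\psi)_T=(v_h,\D^*\psi)_T
  +\sum_{F\subset\partial T}\epsilon_{T,F}\int_Fv_F\wedge\tr_F\star\psi
  \qquad\forall T\in\Th,\ \forall\psi\in\PL M{k+1}(T).
\end{equation}
If $w\in\PL Mk_{\rm c}$ and $\uw\coloneqq(w,(\tr_Fw)_F)$, then $D_h\uw=\D w$ by \eqref{eq:green}.
For a broken $\psi$, set $(J\psi)_F\coloneqq\sum_{T\supset F}\epsilon_{T,F}\tr_F\star\psi_{|T}$.
The kernel of $J$ is $\PL M{k+1}(\Th)\cap\dom\D^*$.
Summing \eqref{eq:reconstruction} over the cells thus gives
\begin{equation}\label{eq:duality}
  (D_h\uv,\psi)=(v_h,\D^*\psi)\qquad\forall\psi\in\PL M{k+1}(\Th)\cap\dom\D^*.
\end{equation}

A form in $H\Lambda^k(\Omega)$ need not have moments on individual faces.
It can nevertheless be interpolated, because we need no bound on the face unknowns.

\begin{proposition}[Interpolation of rough forms]\label{prop:fortin}
For every $v\in H\Lambda^k(\Omega)$ there is $\uv\in\uX$ with $v_h=\Pi_Mv$ and
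$D_h\uv=\Pi_M\D v$.
\end{proposition}

\begin{proof}
The functional $L(\psi)\coloneqq\sum_T\bigl((\D v,\psi)_T-(v,\D^*\psi)_T\bigr)$ on
$\PL M{k+1}(\Th)$ vanishes on the kernel of $J$, so it factors through $J$.
The wedge product is a non-degenerate pairing between $\PL Mk(F)$ and $\PL M{n-k-1}(F)$.
Hence $L(\psi)=\sum_F\int_Fv_F\wedge(J\psi)_F$ for some face polynomials $v_F$.
With $v_h=\Pi_Mv$, equation \eqref{eq:reconstruction} gives $(D_h\uv,\psi)=(\D v,\psi)$.
\end{proof}

\subsection{Stabilisation and discrete spectrum}

We write the energy \eqref{eq:energy} as
$|\uv|_h^2\coloneqq a_h(\uv,\uv)=\|\Pi_\ell D_h\uv\|^2+\frac12s_h(\uv)$, where
\[
  s_h(\uv)\coloneqq\|(I-\Pi_\ell)D_h\uv\|^2+\sum_T\kappa_T^{-2}\|(I-\Pi_m)v_h\|_T^2 .
\]
Eliminating the face unknowns gives a non-negative quadratic form on $X_h$,
\[
  \mathfrak a_h(v_h,v_h)\coloneqq\min_{(v_F)_F}a_h(\uv,\uv).
\]
The numbers $\lambda_{h,j}$ are its positive eigenvalues with respect to the $L^2$
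product, repeated according to multiplicity.
We set $\lambda_{h,j}\coloneqq+\infty$ when $j$ exceeds their number.
Equivalently, they are the positive $\lambda$ for which some $\uv$ with $v_h\ne0$ satisfies
\[
  a_h(\uv,\uw)=\lambda\,(v_h,w_h)\qquad\forall\uw\in\uX .
\]

\begin{proposition}[Conforming companion and discrete kernel]\label{prop:companion}
For every $\uv\in\uX$ there is $v_{\rm c}\in\PL mk_{\rm c}$ such that
\begin{equation}\label{eq:companion}
  \sum_Th_T^{-2}\|v_h-v_{\rm c}\|_T^2+\|D_h\uv-\D v_{\rm c}\|^2\lesssim s_h(\uv),
\end{equation}
where the hidden constant also depends on $\max_T\kappa_T/h_T$.
On every mesh, the kernel of $\mathfrak a_h$ is
\[
  \Zc_h\coloneqq\Zc\cap\PL mk_{\rm c}.
\]
\end{proposition}

\begin{proof}
Set $p\coloneqq\Pi_mv_h$ and $q\coloneqq\Pi_\ell D_h\uv$.
Since $M=m+n$, identity \eqref{eq:duality} applies to the test forms of
Lemma~\ref{lem:average} with $r=m$. It gives
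\[
  (q,\psi)-(p,\D^*\psi)=((I-\Pi_m)v_h,\D^*\psi)-((I-\Pi_\ell)D_h\uv,\psi).
\]
By an inverse inequality, \eqref{eq:residual} holds with $\sum_T\tau_T^2\lesssim s_h(\uv)$.
The lemma then gives \eqref{eq:companion}.

If $a_h(\uv,\uv)=0$, then $s_h(\uv)=0$ and $D_h\uv=0$.
By \eqref{eq:companion}, $v_h=v_{\rm c}$ and $\D v_{\rm c}=0$, whatever the value of the constant.
Conversely, a form in $\Zc_h$ has zero energy when its traces are taken as face unknowns.
\end{proof}

We denote by $P_h$ the $L^2$ projector onto the orthogonal complement of $\Zc_h$ in $X_h$.
The number $\lambda_{h,1}^{-1/2}$ is the best constant $C_h$ in the hybrid
Poincar\'e inequality modulo conforming closed forms,
\begin{equation}\label{eq:hybrid.poincare}
  \inf_{z\in\Zc_h}\|v_h-z\|\le C_h|\uv|_h\qquad\forall\uv\in\uX .
\end{equation}

\section{The polynomial gauge}\label{sec:gauge}

\subsection{Gluing local potentials}

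For a family $(y_\sigma)_{\sigma\in\Delta_i}$ of forms on stars and
$\tau=[a_0,\ldots,a_{i+1}]$, set
$(\delta y)_\tau\coloneqq\sum_l(-1)^ly_{[a_0,\ldots,\widehat{a_l},\ldots,a_{i+1}]}$ on $U_\tau$.
Given $u\in H\Lambda^k(\Omega)$ and $f\coloneqq\D u$, we call
$y_\sigma\in H\Lambda^{k-i}(U_\sigma)$, for $\sigma\in\Delta_i$ and $0\le i\le k$,
a \emph{family of local potentials} if
\begin{equation}\label{eq:descent}
  \D y_a=f\quad\forall a\in\Delta_0,\qquad
  \D y_\sigma=(-1)^{i-1}(\delta y)_\sigma\quad\forall\sigma\in\Delta_i,\ 1\le i\le k.
\end{equation}
Since $\D$ commutes with $\delta$ and $\delta^2=0$, each right-hand side is closed
once the equations of the previous level hold.

\begin{lemma}[Gluing]\label{lem:gluing}
Let a family of local potentials depend linearly on $u$.
Then there is a Whitney form $u_{\rm W}\in\PLt1k_{\rm c}$, linear in $u$, such that
\begin{equation}\label{eq:G}
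  Gu\coloneqq u_{\rm W}+\sum_{i=0}^k\sum_{\sigma\in\Delta_i}\varphi_\sigma\wedge y_\sigma
\end{equation}
belongs to $H\Lambda^k(\Omega)$ and satisfies $\D Gu=\D u$.
\end{lemma}

\begin{proof}
Each product $\varphi_\sigma\wedge y_\sigma$, extended by zero, belongs to
$H\Lambda^k(\Omega)$ and obeys the Leibniz rule.
To see this, replace every $\varphi_a$ in $\varphi_\sigma$ by the Lipschitz
function $(\varphi_a-\varepsilon)_+$.
The support in $\Omega$ of the resulting form is contained in $U_\sigma$, and the
form and its derivative converge boundedly almost everywhere as $\varepsilon\to0$.

Set $Y_i\coloneqq\sum_{\sigma\in\Delta_i}\varphi_\sigma\wedge y_\sigma$.
The exterior derivative acts on Whitney forms as the coboundary, so
\[
  \D Y_i=\sum_{\tau\in\Delta_{i+1}}\varphi_\tau\wedge(\delta y)_\tau
  +(-1)^i\sum_{\sigma\in\Delta_i}\varphi_\sigma\wedge\D y_\sigma .
\]
By \eqref{eq:descent} and $\sum_a\varphi_a=1$, the sum over $i$ telescopes to
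\[
  \D(Y_0+\cdots+Y_k)=f+\sum_{\tau\in\Delta_{k+1}}(\delta y)_\tau\,\varphi_\tau .
\]
Here $(\delta y)_\tau$ is a closed $0$-form on the connected set $U_\tau$, hence a constant.
Thus $\D(u-Y_0-\cdots-Y_k)$ is a Whitney form.
Take $u_{\rm W}$ to be the image of $u-Y_0-\cdots-Y_k$ under the commuting
projection onto Whitney forms.
\end{proof}

\subsection{Local potentials in every form degree}

For a point $z$ and a $j$-form $c$ with $j\ge1$, the cone operator is
\[
  (K_zc)(x)\coloneqq\int_0^1t^{j-1}\,c(z+t(x-z))\mathbin{\lrcorner}(x-z)\,\D t .
\]
It satisfies $\D K_zc=c$ for smooth closed forms on a set star-shaped with respect to $z$.
By Lemma~\ref{lem:stars}, dilation about the centre of $B_\sigma$ followed by
mollification shows that smooth closed forms on $\overline U_\sigma$ are dense
among closed $L^2$ forms on $U_\sigma$.

Following \cite{IL}, let $\overline K_\sigma$ be the mean of $K_z$ over $z\in B_\sigma$.
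The mean over $z$ of $|c(z+t(x-z))|$ has $L^2(U_\sigma)$ norm at most
$t^{-n/2}\|c\|_{U_\sigma}$, by a change of variables in $x$.
The same norm is at most $(1-t)^{-n/2}(|U_\sigma|/|B_\sigma|)^{1/2}\|c\|_{U_\sigma}$,
by the Cauchy--Schwarz inequality and a change of variables in $z$.
We use the first bound for $t\ge1/2$ and the second for $t<1/2$.
For every closed $c\in L^2\Lambda^j(U_\sigma)$ this gives
\begin{equation}\label{eq:star.poincare}
  \D\overline K_\sigma c=c,\qquad
  \|\overline K_\sigma c\|_{U_\sigma}\le
  2^{n/2}\diam(U_\sigma)\Bigl(\frac{|U_\sigma|}{|B_\sigma|}\Bigr)^{1/2}\|c\|_{U_\sigma}.
\end{equation}

The operator $\overline K_\sigma$ does not preserve piecewise polynomials.
We therefore first remove the piecewise polynomial part of $c$ by an average of
dilations with vanishing moments.
Set $N\coloneqq\ell+k+1$.
Let $\omega$ be the unique polynomial of the form $t^n\widetilde\omega(t)$, with
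$\deg\widetilde\omega\le N$, such that
\begin{equation}\label{eq:moments}
  \int_0^1\omega(t)p(t)\,\D t=p(0)\qquad\text{whenever }\deg p\le N,
\end{equation}
and define
\[
  \gamma_\sigma\coloneqq C_\omega\diam(U_\sigma)
  \Bigl(1+2^{n/2}\Bigl(\frac{|U_\sigma|}{|B_\sigma|}\Bigr)^{1/2}\Bigr),\qquad
  C_\omega\coloneqq\int_0^1|\omega(t)|\,t^{-n/2}\,\D t .
\]

\begin{lemma}[Nearly polynomial potentials on a star]\label{lem:local}
Let $j\ge1$ and $r\ge0$ satisfy $j+r\le N$.
Every closed $c\in L^2\Lambda^j(U_\sigma)$ has a potential
$y\in H\Lambda^{j-1}(U_\sigma)$, linear in $c$, such that
\[
  \D y=c,\qquad
  \|(I-\Pi_{r+1})y\|_{U_\sigma}\le\gamma_\sigma\|(I-\Pi_r)c\|_{U_\sigma}.
\]
\end{lemma}

\begin{proof}
For $0<t\le1$, the dilation $\Phi_t(x)\coloneqq x_\sigma+t(x-x_\sigma)$ about the
barycentre of $\sigma$ maps each cell $T\supset\sigma$ into itself.
For any $j$-form $e$, closed or not, $\|\Phi_t^*e\|_T\le t^{j-n/2}\|e\|_T$.
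Define
\[
  Ae\coloneqq\int_0^1\omega(t)\,\Phi_t^*e\,\D t,\qquad
  Ke\coloneqq\int_0^1\omega(t)\int_t^1(\Phi_s^*e)\mathbin{\lrcorner}(x-x_\sigma)\,
  \frac{\D s}s\,\D t .
\]
Both operators act cell by cell. Since $j\ge1$,
\[
  \|Ae\|_{U_\sigma}\le C_\omega\|e\|_{U_\sigma},\qquad
  \|Ke\|_{U_\sigma}\le C_\omega\diam(U_\sigma)\|e\|_{U_\sigma}.
\]
If $e$ is a broken polynomial of degree $r$, then $\Phi_t^*e$ is a polynomial in
$t$ of degree at most $j+r$ that vanishes at $t=0$.
Hence $Ae=0$ by \eqref{eq:moments}, while $Ke$ is a broken polynomial of degree $r+1$.

For smooth closed $c$, Cartan's formula gives
$\partial_s\Phi_s^*c=s^{-1}\D\bigl((\Phi_s^*c)\mathbin{\lrcorner}(x-x_\sigma)\bigr)$.
Since $\int_0^1\omega=1$, it follows that $c=\D Kc+Ac$.
By density, this identity holds for every closed $L^2$ form $c$, and $Ac$ is closed.
Thus $y\coloneqq Kc+\overline K_\sigma Ac$ satisfies $\D y=c$.
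With $e\coloneqq(I-\Pi_r)c$ we have
\[
  y=K\Pi_rc+Ke+\overline K_\sigma Ae .
\]
The first term is a broken polynomial of degree $r+1$.
The other two are bounded by the estimates above and \eqref{eq:star.poincare}.
\end{proof}

We can now define the weights in case (A).
Set $\Gamma_a\coloneqq\gamma_a$ for vertices and, recursively,
$\Gamma_\tau\coloneqq\gamma_\tau\sum_\sigma\Gamma_\sigma$, where the sum runs over
the facets $\sigma$ of $\tau$.
Let $n_T$ be the number of cells that meet $T$, and let
$N_T\coloneqq\max\{n_{T'}:T'\cap T\ne\emptyset\}$. Then
\begin{equation}\label{eq:kappa}
  \kappa_T\coloneqq N_T^{1/2}\sum_{\sigma\subset T,\ \dim\sigma\le k}
  \Gamma_\sigma\,\|\varphi_\sigma\|_{L^\infty(T)} .
\end{equation}
For $\sigma\in\Delta_i$ with $\sigma\subset T$, Lemma~\ref{lem:stars} gives
$\Gamma_\sigma\lesssim h_T^{i+1}$, and $|\varphi_\sigma|\lesssim h_T^{-i}$ on $T$.
Hence $\kappa_T\lesssim h_T$.

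\begin{proof}[Proof of Theorem~\ref{thm:gauge} in case {\rm(A)}]
Solve \eqref{eq:descent} level by level with Lemma~\ref{lem:local}.
At level $i$ we take $j=k+1-i$ and $r=\ell+i$, so that $j+r=N$.
For $\sigma\in\Delta_i$ set $e_\sigma\coloneqq\|(I-\Pi_{\ell+i+1})y_\sigma\|_{U_\sigma}$.
The lemma gives $e_a\le\gamma_a\|(I-\Pi_\ell)f\|_{U_a}$ for vertices, and
$e_\tau\le\gamma_\tau\sum_\sigma e_\sigma$ with the sum over the facets of $\tau$.

Let $o_T$ be the norm of $(I-\Pi_\ell)f$ on the union of the cells that meet $T$.
By induction, $e_\sigma\le\Gamma_\sigma o_T$ for all $\sigma\subset T$ with $\dim\sigma\le k$.
In \eqref{eq:G}, the forms $u_{\rm W}$ and
$\varphi_\sigma\wedge\Pi_{\ell+i+1}y_\sigma$ have degree at most $m=\ell+k+2$ on $T$.
Therefore
\[
  \|(I-\Pi_m)Gu\|_T\le\sum_{\sigma\subset T,\ \dim\sigma\le k}
  \|\varphi_\sigma\|_{L^\infty(T)}\,e_\sigma\le\kappa_TN_T^{-1/2}o_T .
\]
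Finally, $\sum_TN_T^{-1}o_T^2\le\|(I-\Pi_\ell)f\|^2$, because a cell $T'$
contributes to $n_{T'}$ terms and $N_T\ge n_{T'}$ in each of them.
\end{proof}

\subsection{One-forms in three dimensions}

In case (B) the first level of \eqref{eq:descent} can be solved by cone operators
centred at the vertices, and the second level concerns scalar functions.
For the latter we use the Jacobi operator of the simplex, as in \cite{BS}.

\begin{lemma}[Scalar approximation on a simplex]\label{lem:jacobi}
For every $n$-simplex $T$, every $r\ge0$ and every $y\in H^1(T)$,
\[
  \|(I-\Pi_{r+1})y\|_T\le\frac{h_T}{2\sqrt{(r+2)(r+n+2)}}\,\|(I-\Pi_r)\nabla y\|_T .
\]
\end{lemma}

\begin{proof}
Define the matrix field $Q\coloneqq\sum_{a<b}\varphi_a\varphi_b\,(a-b)\otimes(a-b)$,
where the sum runs over the edges of $T$.
The number $Q\xi\cdot\xi$ is the variance of the values $a\cdot\xi$ under the
probabilities $\varphi_a$, so $0\le Q\xi\cdot\xi\le h_T^2|\xi|^2/4$.
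Moreover, $Q$ annihilates the normal vector on each face, and its quadratic part is $-x\otimes x$.

It follows that $\mathcal J\coloneqq-\operatorname{div}(Q\nabla\,\cdot\,)$ is
symmetric on polynomials, does not raise the degree, and multiplies a leading term
of degree $s$ by $s(s+n)$.
Its eigenspaces are therefore the spaces of orthogonal polynomials of degree $s$.
Set $y'\coloneqq(I-\Pi_{r+1})y$, which has components of degree $s\ge r+2$ only.
Bessel's inequality for the form $(Q\nabla\cdot,\nabla\cdot)_T$ gives
\[
  (r+2)(r+n+2)\|y'\|_T^2\le(Q\nabla y',\nabla y')_T .
\]
For a vector polynomial $q$ of degree $r$, we have
$(Q\nabla y',q)_T=-(y',\operatorname{div}(Qq))_T=0$.
Since $e\coloneqq(I-\Pi_r)\nabla y$ differs from $\nabla y'$ by such a polynomial,
$(Q\nabla y',\nabla y')_T\le(Qe,e)_T\le h_T^2\|e\|_T^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge} in case {\rm(B)}]
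\emph{Step 1: cone operators at the vertices.}
Let $a$ be a vertex of $T$ and let $e$ be any $2$-form in $L^2(T)$.
Write $x=a+r(\zeta-a)$, with $\zeta$ in the opposite face and $r=1-\varphi_a(x)$.
The volume element is a constant multiple of $r^2\,\D r\,\D\zeta$, and
\[
  r\,|K_ae(x)|\le h_T\int_0^rs\,|e(a+s(\zeta-a))|\,\D s .
\]
The Volterra operator $g\mapsto\int_0^rg$ has norm $2/\pi$ on $L^2(0,1)$.
By the Cauchy--Schwarz inequality, it also satisfies
$\int_0^1(1-r)\bigl(\int_0^rg\bigr)^2\D r\le\frac16\int_0^1g^2$. Hence
\begin{equation}\label{eq:volterra}
  \|K_ae\|_T\le\frac2\pi h_T\|e\|_T,\qquad
  \int_T\varphi_a|K_ae|^2\le\frac16h_T^2\|e\|_T^2 .
\end{equation}
In particular, $K_a$ is bounded on $L^2\Lambda^2(U_a)$.
By density, $y_a\coloneqq K_af$ satisfies $\D y_a=f$ on $U_a$.
We complete the family of local potentials with
$y_{[a,b]}\coloneqq\overline K_{[a,b]}(y_b-y_a)$, and define $Gu$ by \eqref{eq:G}.

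\medskip\noindent\emph{Step 2: the cellwise estimate.}
Fix $T$ and set $e\coloneqq(I-\Pi_\ell)f$ on $T$.
The form $K_a\Pi_\ell f$ has degree at most $\ell+1$.
Therefore, up to a polynomial of degree $m=\ell+2$, the form $Gu$ equals
\[
  R_0+R_1\coloneqq\sum_a\varphi_aK_ae
  +\sum_{a<b}\varphi_{[a,b]}\,(I-\Pi_{\ell+1})y_{[a,b]} .
\]
By convexity and \eqref{eq:volterra},
$\|R_0\|_T^2\le\sum_a\int_T\varphi_a|K_ae|^2\le\frac23h_T^2\|e\|_T^2$.

The homogeneous part of degree $\ell+1$ of $K_a\Pi_\ell f$ does not depend on $a$.
Hence $\D y_{[a,b]}$ differs from $K_be-K_ae$ by a polynomial of degree $\ell$.
Lemma~\ref{lem:jacobi} with $r=\ell$, and $(\ell+2)(\ell+5)\ge10$, give
\[
  \sum_{a<b}\|(I-\Pi_{\ell+1})y_{[a,b]}\|_T^2
  \le\frac{h_T^2}{40}\sum_{a<b}\|K_be-K_ae\|_T^2
  \le\frac{h_T^2}{10}\sum_a\|K_ae\|_T^2
  \le\frac{8h_T^4}{5\pi^2}\|e\|_T^2 .
\]
The function $\sum_{a<b}|\varphi_{[a,b]}|^2$ is convex on $T$.
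At a vertex $a$ it equals $\sum_{b\ne a}|\D\varphi_b|^2\le3\rho_T^{-2}$.
By the Cauchy--Schwarz inequality, $\|R_1\|_T^2\le\frac{24}{5\pi^2}h_T^4\rho_T^{-2}\|e\|_T^2$.
Since $\frac23<(\frac56)^2$ and $\frac{24}{5\pi^2}<(\frac7{10})^2$, we conclude that
$\|(I-\Pi_m)Gu\|_T\le\kappa_T\|e\|_T$.
\end{proof}

\section{Guaranteed eigenvalue bounds}\label{sec:bounds}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:glb}]
Consider the span of the first $j$ eigenforms of \eqref{eq:evp} with positive eigenvalue.
As $G$ is linear, this span contains some $u\ne0$ such that $v\coloneqq Gu$ is
orthogonal to the first $j-1$ discrete eigenforms with positive eigenvalue, or to
all of them if there are fewer. Then
\begin{equation}\label{eq:glb.1}
  \mathfrak a_h(\Pi_Mv,\Pi_Mv)\ge\lambda_{h,j}\|P_hv\|^2,
\end{equation}
where the right-hand side is read as zero if $\lambda_{h,j}=+\infty$, since $P_hv=0$ in that case.
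We have $u\perp\Zc$ and $v-u\in\Zc$, and $\Zc_h\subset\Zc$ by
Proposition~\ref{prop:companion}. Therefore
\begin{equation}\label{eq:glb.2}
  \|u\|^2=\dist(v,\Zc)^2\le\dist(v,\Zc_h)^2=\|P_hv\|^2+\|(I-\Pi_M)v\|^2 .
\end{equation}
Let $f\coloneqq\D u=\D v$, and let $\uv$ be given by Proposition~\ref{prop:fortin}.
Orthogonality of the projectors and Theorem~\ref{thm:gauge} give
\begin{align*}
  a_h(\uv,\uv)+\frac12\sum_T\kappa_T^{-2}\|(I-\Pi_M)v\|_T^2
  &\le\|\Pi_\ell f\|^2+\frac12\|(I-\Pi_\ell)f\|^2
  +\frac12\sum_T\kappa_T^{-2}\|(I-\Pi_m)v\|_T^2\\
  &\le\|f\|^2\le\lambda_j\|u\|^2 .
\end{align*}
By \eqref{eq:glb.1} and \eqref{eq:glb.2}, the left-hand side is at least
$\min\{\lambda_{h,j},1/(2\kappa_h^2)\}\,\|u\|^2$.
\end{proof}

\subsection{Convergence}

From now on the mesh family is shape-regular, so $\kappa_T\lesssim h_T$ in both
cases (A) and (B).
We introduce two compact, self-adjoint, non-negative operators on $L^2\Lambda^k(\Omega)$.
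The operator $\Sol$ vanishes on $\Zc$.
For $g\perp\Zc$, the form $u=\Sol g$ is the solution orthogonal to $\Zc$ of
$(\D u,\D w)=(g,w)$ for all $w\in H\Lambda^k(\Omega)$.
The form $\Sol_hg$ is the element of $P_hX_h$ such that
$\mathfrak a_h(\Sol_hg,w_h)=(P_hg,w_h)$ for all $w_h\in X_h$.
The positive eigenvalues of $\Sol$ and $\Sol_h$ are $1/\lambda_j$ and $1/\lambda_{h,j}$.

\begin{lemma}[Discrete compactness]\label{lem:compact}
There are numbers $\theta_h\to0$ with the following property.
For every $\uv\in\uX$ there is $u\perp\Zc$ with $\|P_hv_h-u\|\lesssim\theta_h|\uv|_h$.
Moreover, $\|P_hv_h\|\lesssim|\uv|_h$.
\end{lemma}

\begin{proof}
Let $v_{\rm c}$ be given by Proposition~\ref{prop:companion}, and let $u$ be its
projection onto $\Zc^\perp$.
Then $\|u\|\lesssim\|\D u\|=\|\D v_{\rm c}\|\lesssim|\uv|_h$.
Let $\pi'$ be the smoothed projection onto $\PL mk_{\rm c}$.
Since $v_{\rm c}-\pi'u=\pi'(v_{\rm c}-u)\in\Zc_h$, we have
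\[
  P_hv_h-u\in(v_h-v_{\rm c})+(\pi'u-u)+\Zc_h .
\]
The left-hand side is orthogonal to $\Zc_h$, so
$\|P_hv_h-u\|\le\|v_h-v_{\rm c}\|+\|u-\pi'u\|$.
The first term is $\lesssim h|\uv|_h$ by \eqref{eq:companion}.
The set $\{u\perp\Zc:\|\D u\|\le1\}$ is relatively compact in $L^2$, so $\pi'$
converges uniformly to the identity on it.
This proves the first claim, and the second follows from the bound on $\|u\|$.
\end{proof}

\begin{lemma}[Error in the source problem]\label{lem:source}
Let $g\perp\Zc$, $u\coloneqq\Sol g$, $f\coloneqq\D u$, and
\[
  \eta(g)\coloneqq\|(I-\Pi_\ell)u\|+\|(I-\Pi_\ell)f\|+h\|(I-\Pi_\ell)g\| .
\]
Then $|((\Sol_h-\Sol)g,g)|\lesssim\eta(g)^2$ and $\|(\Sol_h-\Sol)g\|\lesssim\eta(g)$.
\end{lemma}

\begin{proof}
We have $f\in\dom\D^*$, $\D^*f=g$, and $(\Sol g,g)=\|f\|^2$.
Set $w\coloneqq\pi u$ and $\psi\coloneqq\pi^*f$, so that $\D w=\pi f$ and $\D^*\psi=\pi^*g$.
Since $\D f=0$ and $\D^*g=0$, Corollary~\ref{cor:approx} gives
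\begin{equation}\label{eq:eta}
  \|u-w\|+\|f-\D w\|+\|f-\psi\|+h\|g-\D^*\psi\|\lesssim\eta(g).
\end{equation}
Let $v_h\coloneqq\Sol_hg$, and complete it to $\uv$ with minimising face unknowns.
Because $g\perp\Zc_h$, we have $a_h(\uv,\underline y)=(g,y_h)$ for all $\underline y\in\uX$.

Let $v_{\rm c}$ be the companion of $\uv$.
Identity \eqref{eq:duality} and $(f-\psi,\D v_{\rm c})=(g-\D^*\psi,v_{\rm c})$ give
\[
  (g,v_h)-(f,D_h\uv)=(g-\D^*\psi,v_h-v_{\rm c})-(f-\psi,D_h\uv-\D v_{\rm c}).
\]
By \eqref{eq:companion} and \eqref{eq:eta}, the right-hand side is
$\lesssim\eta(g)s_h(\uv)^{1/2}$ in absolute value.
Splitting $(f,D_h\uv)$ with $\Pi_\ell$, we obtain
\[
  |\uv|_h^2=(g,v_h)\le\|f\|\,\|\Pi_\ell D_h\uv\|+C\eta(g)s_h(\uv)^{1/2}
  \le\bigl(\|f\|^2+2C^2\eta(g)^2\bigr)^{1/2}|\uv|_h .
\]
Hence $((\Sol_h-\Sol)g,g)\le2C^2\eta(g)^2$.

The form $w$ has degree at most $m$ and $\D w$ has degree at most $\ell$.
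The hybrid unknown $\uw\coloneqq(w,(\tr_Fw)_F)$ therefore has energy $\|\D w\|^2$.
Using $(g,w)=(f,\D w)$, we find
\[
  0\le|\uv-\uw|_h^2=(g,v_h)-2(g,w)+\|\D w\|^2=((\Sol_h-\Sol)g,g)+\|f-\D w\|^2 .
\]
This proves the first estimate, together with $|\uv-\uw|_h\lesssim\eta(g)$.
Finally, $v_h-u$ is orthogonal to $\Zc_h$.
Hence $\|v_h-u\|\le\|P_h(v_h-w)\|+\|w-u\|\lesssim\eta(g)$ by Lemma~\ref{lem:compact}.
\end{proof}

We also need the self-adjoint case of \cite[Theorem~7.3]{BO}.
Let compact self-adjoint operators $\Sol_h$ converge in norm to $\Sol$, and let
$\mu\ne0$ be an eigenvalue of $\Sol$ with eigenspace $E$.
For small $h$, each of the eigenvalues $\mu_h$ of $\Sol_h$ that converge to $\mu$ satisfies
\begin{equation}\label{eq:BO}
  |\mu-\mu_h|\le C\max_{g\in E,\ \|g\|=1}
  \bigl(|((\Sol_h-\Sol)g,g)|+\|(\Sol_h-\Sol)g\|^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
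When $g$ ranges over the unit ball of $\Zc^\perp$, the forms $\Sol g$ and
$\D\Sol g$ range over relatively compact subsets of $L^2$.
Hence $\eta(g)\to0$ uniformly, and $\Sol_h\to\Sol$ in norm on $\Zc^\perp$ by
Lemma~\ref{lem:source}.

Now let $z\in\Zc$ and $v_h\coloneqq\Sol_hz$, completed with minimising face unknowns.
With $u\perp\Zc$ given by Lemma~\ref{lem:compact},
\[
  |\uv|_h^2=(z,v_h)=(z,v_h-u)\lesssim\theta_h\|z\|\,|\uv|_h .
\]
Thus $\|\Sol_hz\|\lesssim\theta_h\|z\|$, while $\Sol z=0$.
We conclude that $\Sol_h\to\Sol$ in norm on $L^2\Lambda^k(\Omega)$, so
$\lambda_{h,j}\to\lambda_j$ for every $j$.

For $g\in E_j$ we have $\Sol g=g/\lambda_j$.
The upper estimate in \eqref{eq:conv} then follows from \eqref{eq:BO} and
Lemma~\ref{lem:source}.
The lower estimate follows from Theorem~\ref{thm:glb} as soon as $2\kappa_h^2\lambda_j<1$.
\end{proof}

\subsection{Two-sided enclosures}

Upper bounds follow from the classical Rayleigh--Ritz principle, applied to the
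inverse of $\D$.
Let $V_h\coloneqq\PLt{\ell+1}k_{\rm c}$, and let $W_h$ be the range of $\pi^*$ on $(k+1)$-forms.
Let $s_{h,1}\ge s_{h,2}\ge\cdots$ be the singular values of the bilinear form
\[
  \D V_h\times\D^*W_h\ni(\D w,\D^*\psi)\longmapsto(\D w,\psi)=(w,\D^*\psi)
\]
with respect to the $L^2$ norms.
Set $\lambda_{h,j}^+\coloneqq s_{h,j}^{-2}$, with the value $+\infty$ if there are
fewer than $j$ positive singular values.

\begin{proposition}[Guaranteed upper bounds]\label{prop:upper}
On every mesh, $\lambda_j\le\lambda_{h,j}^+$.
Under the assumptions of Theorem~\ref{thm:conv}, the width
$\lambda_{h,j}^+-\lambda_{h,j}$ is bounded by the right-hand side of
\eqref{eq:conv}, with possibly different $C$ and $h_0$.
\end{proposition}

\begin{proof}
Let $R$ map $\D w$ to the projection of $w$ onto $\Zc^\perp$.
Its singular values are $\mu_j\coloneqq\lambda_j^{-1/2}$.
The bilinear form above is a compression of $R$, so $s_{h,j}\le\mu_j$.

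The operator $\mathcal R(f,u)\coloneqq(R^*u,Rf)$ on
$\D H\Lambda^k(\Omega)\times\Zc^\perp$ is compact and self-adjoint.
Its eigenvectors for $\mu_j$ are $\phi=(\mu_j\D u,u)$ with $u\in E_j$.
Let $Q_h$ be the orthogonal projector onto $\D V_h\times\D^*W_h$.
It converges strongly to the identity, so $Q_h\mathcal RQ_h\to\mathcal R$ in norm,
and the positive eigenvalues of $Q_h\mathcal RQ_h$ are the positive $s_{h,j}$.
With $e\coloneqq\phi-Q_h\phi$,
\[
  ((\mathcal R-Q_h\mathcal RQ_h)\phi,\phi)=2\mu_j\|e\|^2-(\mathcal Re,e),\qquad
  (\mathcal R-Q_h\mathcal RQ_h)\phi=\mu_je+Q_h\mathcal Re .
\]
We have $\pi\D u\in\D V_h$ and $\pi^*u=\lambda_j^{-1}\D^*\pi^*\D u\in\D^*W_h$.
Corollary~\ref{cor:approx} thus bounds $\|e\|$ by a multiple of
$\|(I-\Pi_\ell)u\|+\|(I-\Pi_\ell)\D u\|$.
Now apply \eqref{eq:BO} and Theorem~\ref{thm:conv}.
\end{proof}

\begin{remark}[Boundary conditions]
The operators $\D^*\D$ and $\D\D^*$ have the same positive spectrum.
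By the Hodge star, the $\lambda_j$ are therefore also the positive eigenvalues of
\eqref{eq:evp} posed on $(n-k-1)$-forms with zero trace.
Since $k$ is arbitrary, the results cover essential boundary conditions in every form degree.
\end{remark}

\subsection{Vector proxies in three space dimensions}

For $n=3$ and $k=1$, problem \eqref{eq:evp} is the magnetic formulation of the
cavity problem with perfectly conducting walls.
The constant $C_\Omega$ is the best constant in both Weber inequalities, that is,
in \eqref{eq:poincare} on $\boldsymbol H(\curl;\Omega)$ and on
$\boldsymbol H_0(\curl;\Omega)$, each taken modulo its curl-free fields.
Because the gauge estimate is cellwise in case (B), material coefficients can be
included without any dependence on their contrast.

\begin{corollary}[Heterogeneous cavities]\label{cor:maxwell}
Let $\varepsilon$ and $\mu$ be positive scalars, constant on each cell of a
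tetrahedral mesh, and let $\lambda_j$ be the positive eigenvalues of
\[
  (\varepsilon^{-1}\curl\boldsymbol H,\curl\boldsymbol w)
  =\lambda\,(\mu\boldsymbol H,\boldsymbol w)
  \qquad\forall\boldsymbol w\in\boldsymbol H(\curl;\Omega).
\]
Choose the parameters as in {\rm(B)}, multiply the contribution of each cell to
\eqref{eq:energy} by $\varepsilon_T^{-1}$, and let $\lambda_{h,j}$ be the positive
eigenvalues relative to $\|\mu^{1/2}v_h\|^2$. Then
\[
  \lambda_j\ge\min\Bigl\{\lambda_{h,j},\
  \min_{T\in\Th}\frac1{2\varepsilon_T\mu_T\kappa_T^2}\Bigr\}\qquad\forall j\ge1.
\]
\end{corollary}

\begin{proof}
The weights change neither the projectors $\Pi_r$ nor the kernel $\Zc_h$.
Repeat the proof of Theorem~\ref{thm:glb}, with orthogonality and distances taken
in the $\mu$-weighted product, and with the cellwise estimate of
Theorem~\ref{thm:gauge} multiplied by $\varepsilon_T^{-1/2}$.
\end{proof}

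\section{Conclusions and perspectives}\label{sec:conclusions}

With explicit local weights, the best constant in the hybrid Poincar\'e inequality
\eqref{eq:hybrid.poincare} bounds the continuous constant from above as soon as it
exceeds $\sqrt2\,\kappa_h$, and it converges to that constant under refinement.
The same holds for the inverse of every positive eigenvalue.
Together with Proposition~\ref{prop:upper}, this gives enclosures of arbitrary
order for the positive spectrum of the Hodge Laplacian, and in particular for the
Maxwell spectrum, on Lipschitz polytopal domains of any topology.
No spectral gap, regularity index or global stability constant has to be known beforehand.

Several points remain open.
The unknowns have degree $m+n$ while the order is governed by $\ell$, and we have
not tried to reduce this overhead.
The weights \eqref{eq:kappa} are explicit but crude, and a cellwise gauge
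comparable to case (B) in all form degrees would sharpen them.
We have not treated mixed boundary conditions or the convergence rates of adaptive
algorithms.
Finally, the bounds concern the exact eigenvalues of the discrete problem, so a
certified implementation must also control the algebraic error.

\end{document}
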